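\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\ads}{\operatorname{AdS}}

\title[Weak and smooth evolution by the Lagrangian angle]{Weak and smooth evolution of spacelike hypersurfaces in anti-de Sitter spacetimes by their Lagrangian angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 53C50, 35D40}

\begin{document}

\begin{abstract}
We show that every closed spacelike hypersurface in a maximal globally hyperbolic anti-de Sitter spacetime converges under the weak flow by its Lagrangian angle. For hypersurfaces of dimension two or three the convergence is smooth, although singularities can occur on the way. In high dimensions the limit can be singular.
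\end{abstract}
\maketitle

\section{Introduction}

Curvature flows are a natural way to find spacelike hypersurfaces of prescribed curvature. In Lorentzian manifolds of dimension $n+1$ and constant sectional curvature $-1$, Smoczyk \cite{Sm} introduced the flow
\begin{equation}\label{flow}
\frac{d}{dt}F=\phi\,\nu,\qquad \phi=\sum_{i=1}^n\theta_i,\qquad\theta_i=\arctan\lambda_i .
\end{equation}
Here $\nu$ is the future unit normal, $\lambda_1\le\dots\le\lambda_n$ are the principal curvatures, and $\phi$ is the Lagrangian angle of the Gau\ss\ map. He proved short-time existence for closed hypersurfaces. For $n=2$ he proved longtime existence and convergence to a maximal surface, provided $K=\lambda_1\lambda_2$ initially satisfies $|K|<1$. We ask what happens without this assumption, and for $n>2$.

Throughout, $N$ is a maximal globally hyperbolic spacetime of dimension $n+1\ge3$ and curvature $-1$, with closed connected Cauchy hypersurfaces. The case of curvature $-\kappa$ follows by scaling. Weak solutions are viscosity solutions, see Definition \ref{def weak}. We prove four theorems.

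\begin{theorem}\label{theo weak}
There is exactly one weak solution $\Sigma\subset N$ of $\phi=0$. Every spacelike Cauchy hypersurface $M_0\subset N$ is the initial value of exactly one weak solution $M_t$, $t\in[0,\infty)$, of \eqref{flow}. It agrees with the smooth solution as long as the latter exists. The hypersurfaces $\Sigma$ and $M_t$ are achronal, and every timelike curve between them has length at most $\pi e^{-nt}$. In particular $M_t$ converges to $\Sigma$ uniformly and exponentially.
\end{theorem}

\begin{theorem}\label{theo low}
Let $n=2$ or $n=3$. Then $\Sigma$ is smooth and spacelike, with
$$|\lambda_i|\le1\quad\text{if }n=2,\qquad|\lambda_i|\le\sqrt3\quad\text{if }n=3 .$$
There is a time $T_*$, depending only on $N$, such that for every $M_0$ the solution $M_t$ is smooth and spacelike for $t\ge T_*$. It converges to $\Sigma$ exponentially in every $C^k$-norm.
\end{theorem}

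The next theorem concerns the time before $T_*$. Note that $K\ge-1$ is equivalent to $\theta_2-\theta_1\le\pi/2$, and that $K<1$ is equivalent to $|\phi|<\pi/2$.

\begin{theorem}\label{theo two}
Let $n=2$.
\begin{enumerate}[i)]
\item If $K\ge-1$ on $M_0$, then the solution is smooth and spacelike for all $t\ge0$. It satisfies $K\ge-1$ and $|\theta_i|\le\frac\pi4+(\alpha-\frac\pi4)e^{-2t}$, where $\alpha=\max_{M_0}\max_i|\theta_i|$.
\item For every $\varepsilon>0$, every $N$ contains a spacelike Cauchy surface with $\theta_2-\theta_1<\frac\pi2+\varepsilon$ and $K<1$ whose curvature blows up in finite time under \eqref{flow}.
\end{enumerate}
\end{theorem}

In high dimensions smoothness fails, even for initial data of small curvature.

\begin{theorem}\label{theo high}
There are constants $n_0$ and $C$ such that for each $n\ge n_0$ some $N$ of dimension $n+1$ has the following properties. It contains a spacelike Cauchy hypersurface with $|\lambda_i|\le C/\sqrt n$ for all $i$, but $\max|\phi|>1$ on every smooth spacelike Cauchy hypersurface. Hence $\Sigma$ is not a smooth spacelike hypersurface, and no smooth solution of \eqref{flow} starting from a Cauchy hypersurface of $N$ exists at time $\frac1n\log\frac{n\pi}2$.
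\end{theorem}

\begin{remark}
Some maximality assumption on $N$ is needed for any convergence theorem, since one could otherwise delete a point of the limit. Ours does not restrict the initial data. A closed spacelike hypersurface in a spacetime of curvature $-1$ is a Cauchy hypersurface of its maximal development. That development maps locally isometrically to the given spacetime if the latter is geodesically complete.
\end{remark}

\begin{remark}
The bounds in Theorem \ref{theo low} are attained by quotients of $\HH^1\times\HH^{n-1}$. We do not know whether $\Sigma$ is always smooth for $4\le n<n_0$. Theorem \ref{theo two} is sharp in terms of $\theta_2-\theta_1$. However, $K$ is very negative in our examples, and we do not decide whether $K\ge-1-\varepsilon$ excludes singularities.
\end{remark}

Let us compare these results with earlier work. For $n=2$, $\Sigma$ is the maximal surface, whose existence and curvature bound are known \cite{ABBZ}, \cite{Is}. If $K>-1$, the Gau\ss\ image is the graph of an area preserving map, and its mean curvature flow converges by M.-T.~Wang \cite{W1}, \cite{W2}. Part i) of Theorem \ref{theo two} adds the borderline case and the estimate that keeps the surface itself immersed. Part ii) is akin to the loss of graphicality in $\mathbb C^n$, an observation attributed to Neves and Yuan (cf.\ the survey \cite{W3}).

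For the flat equation $u_t=\sum\arctan\lambda_i(D^2u)$, longtime existence holds in all dimensions if $|\lambda_i|\le1+\eta(n)$ (Chau, Chen and Yuan \cite{CCY}), if $|\lambda_i\lambda_j|<1$ for $i\neq j$ (Tsai, Tsui and Wang \cite{TTW}), or if $\lambda_i\lambda_j\ge-1$ (Lee and Wang \cite{LW}). By Theorem \ref{theo high}, none of these conditions suffices in anti-de Sitter spacetimes of large dimension. For $n=3$ the phase $\phi=0$ is subcritical. In the subcritical range, the special Lagrangian equation and its analogue for Euclidean hypersurfaces have singular local solutions \cite{NV}, \cite{MS}, \cite{QT}. Our proof that $\Sigma$ is smooth is global, and rests on a cancellation at $\lambda_3=\sqrt3$. The spacetimes in Theorem \ref{theo high} are obtained by folding a hyperbolic manifold, following an idea of Monclair, Schlenker and Tholozan \cite{MST}, who build on \cite{GT}.

Section \ref{sec 2} collects identities, barriers and estimates. In Section \ref{sec 3} we show that weak solutions contract in Lorentzian distance and prove Theorem \ref{theo weak}. Sections \ref{sec 4}, \ref{sec 5} and \ref{sec 6} treat $n=2$, $n=3$ and large $n$. The appendix constructs the folded spacetimes.

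\section{Geometry of spacelike Cauchy hypersurfaces}\label{sec 2}

We use the conventions of \cite{Sm}. The second fundamental form, identified with the Weingarten map, is $h=\nabla\nu$, and $H=\operatorname{tr}h$. For a symmetric matrix $B$ we put $\Phi(B)=\operatorname{tr}\arctan B$, so that $\phi=\Phi(h)$. In an orthonormal frame diagonalizing $h$ we write
$$L=\sum_k\cos^2\theta_k\,\nabla_k\nabla_k,\qquad h_{ijk}=\nabla_ih_{jk},\qquad\tau_{ijk}=\cos\theta_i\cos\theta_j\cos\theta_k\,h_{ijk}.$$
Both tensors are totally symmetric. In ambient curvature $-\kappa$, the equations of Gau\ss\ and Codazzi give
\begin{equation}\label{simons}
\nabla_i\nabla_ih_{kk}=\nabla_k\nabla_kh_{ii}+(\kappa+\lambda_i\lambda_k)(\lambda_i-\lambda_k).
\end{equation}
The flat version of the next identity is well known, see e.g.\ \cite{CCY}.

\begin{lemma}\label{lemm identity}
Let the ambient curvature be $-\kappa$, and define $\theta_i$ and $\phi$ by \eqref{flow}. Wherever $\lambda_i$ is simple,
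\begin{equation}\label{identity}
\cos^2\theta_i\,\nabla_i\nabla_i\phi=L\theta_i-2\sum_{j\ne i}\sum_k\cot(\theta_i-\theta_j)\,\tau_{ijk}^2+\sum_k\frac{(\kappa+\lambda_i\lambda_k)(\lambda_i-\lambda_k)}{(1+\lambda_i^2)(1+\lambda_k^2)} .
\end{equation}
For $\kappa=1$ the last sum equals $\frac12\sum_k\sin2(\theta_i-\theta_k)$.
\end{lemma}

\begin{proof}
Differentiating $\Phi(h)$ and the simple eigenvalue $\lambda_i$ twice, we get
\begin{align*}
\nabla_i\nabla_i\phi&=\sum_k\frac{\nabla_i\nabla_ih_{kk}}{1+\lambda_k^2}-2\sum_{j,k}\frac{\lambda_j\,h_{ijk}^2}{(1+\lambda_j^2)(1+\lambda_k^2)},\\
(1+\lambda_i^2)\nabla_k\nabla_k\theta_i&=\nabla_k\nabla_kh_{ii}+2\sum_{j\ne i}\frac{h_{ijk}^2}{\lambda_i-\lambda_j}-\frac{2\lambda_i\,h_{iik}^2}{1+\lambda_i^2}.
\end{align*}
Combine these by \eqref{simons}. The terms with $j=i$ cancel. For $j\ne i$ use
$\frac1{\lambda_i-\lambda_j}+\frac{\lambda_j}{1+\lambda_j^2}=\frac{\cot(\theta_i-\theta_j)}{1+\lambda_j^2}$.
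\end{proof}

We return to $\kappa=1$. Under a variation $f\nu$ the Weingarten map changes by
\begin{equation}\label{variation}
\partial_th=\nabla^2f-f(1+h^2),
\end{equation}
see \cite[Section 3]{Sm}. Hence smooth solutions of \eqref{flow} satisfy
\begin{equation}\label{evol}
\partial_t\phi=L\phi-n\phi,\qquad\partial_t\theta_i=\cos^2\theta_i\,\nabla_i\nabla_i\phi-\phi\quad\text{if $\lambda_i$ is simple}.
\end{equation}

We use the following known facts about $N$.
\begin{enumerate}[a)]
\item $N=M\times\R$ with metric $-\omega^2ds^2+g_s$, and the slices are Cauchy hypersurfaces \cite{BS}. The spacelike Cauchy hypersurfaces are the spacelike graphs $s=u(x)$. Achronal graphs are Lipschitz.
\item $N$ is foliated by smooth spacelike Cauchy hypersurfaces $S_a$, $a\in\R$, with $H\equiv a$. The function $-a$ is a time function on $N$ \cite{ABBZ}.
\item The universal cover $\widetilde N$ is an open subset of $\ads=\{V\in\R^{n,2}:\langle V,V\rangle=-1\}$, see \cite{Me}, \cite{ABBZ}.
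\item Let $d(p,q)$ be the supremum of the lengths of future causal curves from $p$ to $q$, or $0$ if there are none. By global hyperbolicity $d$ is continuous, and it is realized by a geodesic when positive. Conjugate points occur at length $\pi$, so $d\le\pi$. Since $q$ can always be moved further to the future, in fact $d<\pi$.
\end{enumerate}

\begin{lemma}\label{lemm barrier}
For large $a$ we have $\phi>0$ on $S_a$ and $\phi<0$ on $S_{-a}$. If $n=2$, then $\phi=0$ and $|\lambda_i|\le1$ on $S_0$.
\end{lemma}

\begin{proof}
Let $a\ge0$. At a minimum point of $\lambda_1$ on $S_a$, \eqref{simons} gives
$$0\le\Delta h_{11}=a-n\lambda_1+\lambda_1|h|^2-a\lambda_1^2 .$$
If the minimum is negative, then $|\lambda_1|(|h|^2-n)\le a$ at this point. For $n=2$ and $a=0$ this is the last claim. For large $a$ we use $|h|^2\ge a^2/n$ and find $\lambda_1\ge-2n/a$ on $S_a$. Since $\lambda_n\ge a/n$, we get $\phi>0$. The claim on $S_{-a}$ follows by time reversal.
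\end{proof}

\begin{lemma}\label{lemm compact}
\begin{enumerate}[i)]
\item For each $\Lambda$, the spacelike graphs with $|\lambda_i|\le\Lambda$ are uniformly spacelike and bounded in $C^2(M)$.
\item Let $G$ be a spacelike graph with $\theta_n+r_1<\pi/2$ for some $r_1>0$. Then the parallel hypersurfaces $G^r=\exp(-r\nu)$, $0\le r\le r_1$, exist in $N$. They are spacelike graphs with angles $\theta_i+r$, and they foliate a collar. The same holds with time reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Comparing mean curvatures with the first and last leaves $S_a$ that touch the graph, we see that it lies between $S_{n\Lambda}$ and $S_{-n\Lambda}$. On the graph, $\nabla^2s=\overline\nabla{}^2s+ds(\nu)h$ and $ds(\nu)^2=\omega^{-2}+|\nabla s|^2$, where $\overline\nabla$ is the connection of $N$. Hence $|\nabla^2s|\le C(1+|\nabla s|^2)$. At a maximum of $e^{4Cs}|\nabla s|^2$ we have $4C|\nabla s|^4=-2\nabla^2s(\nabla s,\nabla s)$, so $|\nabla s|\le1$ there. This bounds $ds(\nu)$, and then the bound on $h$ controls the second derivatives.

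ii) In $\ads$ we have $G^r=\cos r\,G-\sin r\,\nu$, with normal $\nu^r=\sin r\,G+\cos r\,\nu$. So $G^r$ is a spacelike immersion with angles $\theta_i+r$ as long as it is defined. Its projection to $M$ is a covering homotopic to the identity, so it is a graph. These graphs move strictly monotonically, and by i) they stay in a compact set. A timelike geodesic that stays in a compact subset of $N$ can be extended, so we reach $r=r_1$.
\end{proof}

\begin{lemma}\label{lemm higher}
Let $n\le3$ and $\Lambda,\mu_0>0$.
\begin{enumerate}[i)]
\item If a smooth solution of \eqref{flow} on $[0,T)$, $T\le\infty$, has $|\lambda_i|\le\Lambda$, then its graph function is bounded in every $C^k$.
\item The smooth spacelike graphs with $|\lambda_i|\le\Lambda$ and $\Phi(\mu h)=0$ for some $\mu\in[\mu_0,1]$ are bounded in every $C^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the theorem of Nguyen and Yuan \cite[Theorem 1.1]{NY}: for $n\le3$, a smooth solution of $v_t=\Phi(D^2v)$ in $B_1\times(-1,0]$ satisfies $|D^3v(0,0)|\le C(\sup|D^2v|)$. By scaling, $D^3v=0$ for solutions on $\R^n\times(-\infty,0]$ with bounded Hessian.

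i) In local coordinates the graph function solves $u_t=c\,\Phi(PD^2uP^T+Q)$. The number $c>0$, the invertible matrix $P$ and the symmetric matrix $Q$ depend smoothly on $(x,u,Du)$. By Lemma \ref{lemm compact} the equation is uniformly parabolic. Since $u_t$ is bounded, a bound on $D^3u$ makes $D^2u$ H\"older continuous in space and time by interpolation. Schauder theory then bounds all derivatives.

So suppose that $m_j=|D^3u(x_j,t_j)|=\max_{t\le t_j}|D^3u|\to\infty$, and put
$$v_j(y,t)=m_j^2\bigl(u(x_j+y/m_j,\,t_j+t/m_j^2)-u(x_j,t_j)-Du(x_j,t_j)\cdot y/m_j\bigr).$$
Then $\partial_tv_j$, $D^2v_j$ and $D^3v_j$ are bounded. By the argument just given, a subsequence converges smoothly on compact subsets of $\R^n\times(-\infty,0]$. The limit $v$ has bounded Hessian, satisfies $D^3v(0,0)\ne0$, and solves the equation with constant $c,P,Q$. After a linear change of $y$, the addition of a quadratic polynomial and a rescaling of $t$, it solves $v_t=\Phi(D^2v)$. This is a contradiction.

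ii) Apply the same argument to a sequence of time-independent solutions.
\end{proof}

\section{Weak solutions}\label{sec 3}

For a function $u$ on $M$ put $\cF[u]=\sqrt{\omega^{-2}-|Du|^2_{g_u}}\;\phi$ where its graph is spacelike, and $\cF[u]=0$ elsewhere. Since $|\phi|<n\pi/2$, this is a continuous function of the $2$-jet of $u$, and it is bounded when $u$ is bounded. It is nondecreasing in $D^2u$. Up to tangential diffeomorphisms, \eqref{flow} is the equation $u_t=\cF[u]$.

\begin{definition}\label{def weak}
A weak solution of \eqref{flow} is the family of graphs of a continuous viscosity solution of $u_t=\cF[u]$, in the sense of \cite{CIL}. A weak solution of $\phi=0$ is a time-independent one.
\end{definition}

For achronal graphs this notion does not depend on the splitting of $N$. Indeed, a test hypersurface is then spacelike or null at the point of contact. In the first case the definition compares its normal speed with $\phi$. In the second it restricts only the direction of its motion.

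We need the second variation of length. Let $p,q$ be joined by a future timelike geodesic of length $\ell\in(0,\pi)$. Nearby pairs are joined by nearby geodesics. Their length $\rho\le d$ is a smooth function, given in $\ads$ by $\cos\rho=-\langle p,q\rangle$. Let $G'\ni p$ and $G\ni q$ be spacelike submanifolds orthogonal to the geodesic, with second fundamental forms $h'$ and $h$ with respect to its future unit tangent $\nu$. The geodesic of $G$ with velocity $\eta$ has acceleration $h(\eta,\eta)\nu+|\eta|^2q$, modulo $\{p,q\}^\perp$, and similarly for $G'$. So the Hessian of $\cos\rho$ on $G'\times G$ at $(p,q)$ is
\begin{equation}\label{second}
\mathcal Q(\xi,\eta)=\cos\ell\,(|\xi|^2+|\eta|^2)-2\langle\xi,\eta\rangle+\sin\ell\,\bigl(h'(\xi,\xi)-h(\eta,\eta)\bigr).
\end{equation}

\begin{lemma}\label{lemm second}
If $G'$ and $G$ are hypersurfaces and $\mathcal Q\ge0$, then $\Phi(h)\le\Phi(h')-n\ell$.
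\end{lemma}

\begin{proof}
The inequality $\mathcal Q\ge0$ forces $J=\cos\ell+\sin\ell\,h'>0$ and $\sin\ell\,h\le\cos\ell-J^{-1}$. Let $\tan\theta_i'$ be the eigenvalues of $h'$. Since $J>0$, we have $\theta_i'-\ell\in(-\frac\pi2,\frac\pi2)$. The eigenvalues of $(\cos\ell-J^{-1})/\sin\ell$ are $\tan(\theta_i'-\ell)$. Hence $\theta_i\le\theta_i'-\ell$.
\end{proof}

\begin{lemma}[Contraction]\label{lemm contraction}
Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution, both bounded on $M\times[0,T]$. Put $E=\{s\le u\}$ and $E'=\{s\ge v\}$ in $N\times[0,T]$, and
$$D(t)=\sup\{d(p,q):(p,t)\in E',\ (q,t)\in E\}.$$
Then $D(t)\le e^{-nt}D(0)$ for $t<T$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $k(t)=e^{-nt}D(0)+\eta/(T-t)$ is smaller than $D$ at some time. Note that $k'+nk>0$. The sets $E,E'$ are closed, and the pairs with $d(p,q)>0$ lie in a compact set. Hence
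$$d(p,q)-k(t)-\frac{(t-t')^2}{2\varepsilon},\qquad (q,t)\in E,\quad(p,t')\in E',$$
attains a positive maximum. As $\varepsilon\to0$ we have $t-t'\to0$, and $t$ stays away from $T$. It also stays away from $0$, because $D(0)<k(0)$. Fix $\varepsilon$ so small that $t,t'\in(0,T)$ at the maximum. There $\ell=d(p,q)\in(k(t),\pi)$.

Replace $d$ by the function $\rho$ of a maximizing geodesic. This gives a smooth function $\Psi$ with a local maximum on $E\times E'$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on $E$ and $E'$. For each $\delta>0$ it yields functions $\zeta(q,t)$ and $\zeta'(p,t')$, quadratic in local coordinates, with two properties:
\begin{enumerate}[i)]
\item At the maximum point, $\Psi-\zeta+\zeta'$ has zero differential and Hessian at most $\delta$.
\item The $2$-jet of $\zeta$ there is a limit of $2$-jets of functions at local maxima on $E$. That of $\zeta'$ is a limit of $2$-jets of functions at local minima on $E'$.
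\end{enumerate}
By i), the gradients of $\zeta$ and $\zeta'$ in $N$ are unit vectors tangent to the geodesic, and both functions increase to the future. So their level sets through $q$ and $p$ are moving spacelike hypersurfaces. Their normal speeds at these points are
$$V=-\partial_t\zeta=k'(t)+\frac{t-t'}\varepsilon,\qquad V'=-\partial_{t'}\zeta'=\frac{t-t'}\varepsilon .$$
Let $h$ and $h'$ be their second fundamental forms. The level sets of the approximating functions in ii) are graphs that touch $u$ from above and $v$ from below, respectively. In the limit we get $V\le\Phi(h)$ and $V'\ge\Phi(h')$.

By i) again, the Hessian of $\rho$ on the product of the two level sets is at most $C\delta$, with $C$ independent of $\delta$. So $\mathcal Q\ge0$ holds for the forms $h'+C\delta$ and $h-C\delta$. Lemma \ref{lemm second} gives
$$k'(t)=V-V'\le-n\ell+2nC\delta\le-nk(t)+2nC\delta .$$
For small $\delta$ this contradicts $k'+nk>0$.
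\end{proof}

\noindent{\bf Proof of Theorem \ref{theo weak}:}
Let $M_0$ be the graph of $u_0$. Take $a$ so large that Lemma \ref{lemm barrier} applies and that the graph functions $c_-$ of $S_a$ and $c_+$ of $S_{-a}$ satisfy $c_-\le u_0\le c_+$. For large $C$,
$$\underline u=\max(u_0-Ct,\,c_-),\qquad\overline u=\min(u_0+Ct,\,c_+)$$
are a subsolution and a supersolution with initial value $u_0$. Perron's method \cite[Section 4]{CIL} gives a function $u$ between them whose upper envelope $u^*$ is a subsolution and whose lower envelope $u_*$ is a supersolution. For this pair $D(0)=0$, since $M_0$ is achronal. By Lemma \ref{lemm contraction}, $D\equiv0$. Vertical segments are timelike, so $u^*\le u_*$ and $u$ is a weak solution. The identity $D\equiv0$ also says that its graphs are achronal. The same lemma gives uniqueness and agreement with the smooth solution.

Next apply Perron's method to $\cF[u]=0$ between $c_-$ and $c_+$. For time-independent functions, Lemma \ref{lemm contraction} reads $D\le e^{-nt}D$, so $D=0$. As before we obtain a unique weak solution $\Sigma$, and it is achronal.

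Finally apply the lemma to $M_t$ and $\Sigma$, in both orders, and use $d<\pi$. This gives the bound $\pi e^{-nt}$. For vertical segments it implies uniform convergence of the graph functions.\hfill$\square$

\begin{lemma}\label{lemm eventual}
Suppose that $\Sigma$ is smooth and spacelike. Then there is $T_*=T_*(N)$ such that every weak solution is smooth and spacelike for $t\ge T_*$. It converges to $\Sigma$ exponentially in every $C^k$-norm.
\end{lemma}

\begin{proof}
We use Gaussian coordinates on a collar of $\Sigma$. Each normal geodesic meets $M_t$ exactly once. So after a time depending only on $N$, $M_t$ is the graph of a function with $|u|\le\pi e^{-nt}$. The operator $\cF$ is smooth and uniformly elliptic near the $2$-jets of the solution $0$. For such operators, Y.~Wang's small perturbation theorem \cite[Theorem 1.1]{YW} states the following. Given $\delta>0$, a viscosity solution with sufficiently small supremum on a parabolic cylinder has $C^2$-norm at most $\delta$, and uniformly bounded $C^{2,\alpha}$-norm, on the cylinder of half the size.

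Hence $M_t$ is uniformly spacelike for $t\ge T_*(N)$, and Schauder theory bounds all derivatives of $u$. Interpolation with $|u|\le\pi e^{-nt}$ finishes the proof.
\end{proof}

\section{The two-dimensional case}\label{sec 4}

Let $n=2$ and $\psi=\theta_2-\theta_1\in[0,\pi)$. Then
$$\cos\psi=(1+K)\cos\theta_1\cos\theta_2,\qquad\cos\phi=(1-K)\cos\theta_1\cos\theta_2 .$$

\subsection{$C^2$-estimates and longtime existence}
Put $W=\tau_{112}^2+\tau_{122}^2$. Away from umbilic points, \eqref{identity} and \eqref{evol} give
\begin{align}
(\partial_t-L)\theta_2&=-2W\cot\psi+\tfrac12\sin2\psi+\psi-2\theta_2,\label{theta2}\\
(\partial_t-L)\psi&=\bigl(2\sin\psi-4W/\sin\psi\bigr)\cos\psi .\label{psi}
\end{align}

\noindent{\bf Proof of Theorem \ref{theo two} i):}
On a compact interval of smooth existence, \eqref{psi} implies $(\partial_t-L)\psi\le C(\psi-\pi/2)$ wherever $\psi>\pi/2$. By the maximum principle, $\psi\le\pi/2$ is preserved.

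Let $b(t)=\frac\pi4+(\alpha-\frac\pi4)e^{-2t}$, so that $b'=\frac\pi2-2b$. By \eqref{evol} we have $\phi/2\le\alpha e^{-2t}\le b$. Hence a point where $\theta_2>b$ is not umbilic. The function $\psi+\frac12\sin2\psi$ is increasing, so at such a point \eqref{theta2} gives $(\partial_t-L)\theta_2\le\frac\pi2-2\theta_2$. The maximum principle yields $\theta_2\le b$, and time reversal in $N$ yields $\theta_1\ge-b$. Since $b\le\max(\alpha,\frac\pi4)<\frac\pi2$, the curvature stays bounded. By Lemma \ref{lemm higher} and short-time existence, the smooth solution exists for all time.\hfill$\square$

\subsection{Finite time singularities}
When $\psi>\pi/2$, the first term on the right of \eqref{theta2} can increase the maximum of $\theta_2$.

\begin{lemma}\label{lemm bump}
Let $0<\varepsilon<1$ and $\alpha=(\pi+\varepsilon)/4$. There are a spacelike graph $G\subset N$ and a maximum point $p$ of $\theta_2$ such that $|\phi|<\varepsilon/10$ and $|\theta_i|<\alpha+\varepsilon/10$ on $G$, and
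$$\theta_2>\alpha-\varepsilon/10,\qquad\cos^2\theta_2\,\nabla_2\nabla_2\phi-\phi>\pi\qquad\text{at }p.$$
\end{lemma}

\begin{proof}
Let $a=\tan\alpha>1$ and $A=\operatorname{diag}(-a,a)$. Let $B$ be the second fundamental form of $S_0$ at some point $o$. We first build a model on $\R^2$. With $z=|x+Re_2|$ put
$$w_R=\tfrac a2|x|^2-2aR\,(z-R-x_2).$$
As $R\to\infty$, $w_R$ tends to $w_\infty=\frac12A(x,x)$ smoothly on $\{|x|\le3\}$. The eigenvalues of $D^2w_R$ are $a$, in the direction $\partial_z$, and $b=a-2aR/z$. Since $ab\to-a^2<-1$, for large $R$ and $|x|\le 3$ we have
\begin{equation}\label{positive}
\partial_z^2\,\Phi(D^2w_R)=-\frac{2(a-b)(1+ab)}{z^2(1+b^2)^2}>0 .
\end{equation}

Choose a cut-off function $\chi$ with $\chi=1$ for $|x|\le2$ and $\chi=0$ for $|x|\ge3$. Choose a smooth radial function $k$ that is constant for $|x|\le1$, has $D^2k>0$ for $|x|>1$, and equals $|x|^2/2$ for $|x|\ge2$. For small $\eta>0$ define
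$$w=\begin{cases}w_\infty+\chi\,(w_R-w_\infty)-\eta k,&|x|\le3,\\[2pt]
\frac12B(x,x)+\frac12\chi_1\bigl(R^{-1}\log|x|\bigr)\,(A-\eta-B)(x,x),&|x|\ge3.\end{cases}$$
Here $0\le\chi_1\le1$, with $\chi_1=1$ on $(-\infty,1]$ and $\chi_1=0$ on $[2,\infty)$.

Fix $\eta$ and take $R$ large. For $|x|\ge2$ the Hessian $D^2w$ is then arbitrarily close to the segment from $A-\eta$ to $B$. By Lemma \ref{lemm barrier}, $B$ is tracefree with eigenvalues in $[-1,1]$. So the larger eigenvalue of $D^2w$ equals $a$ for $|x|\le1$, where $D^2w=D^2w_R$, and is smaller than $a$ elsewhere. Moreover $D^2w$ is everywhere within $O(\eta)$ of a tracefree matrix with eigenvalues in $[-a,a]$.

The function $f=w-\frac12B(x,x)$ has compact support. Using normal coordinates on $S_0$ at $o$, let $G$ be the normal graph of $\delta^2f(x/\delta)$ over $S_0$. As $\delta\to0$, its Weingarten map at $\delta x$ converges to $D^2w(x)$, smoothly in $x$ on compact sets. The maximum points $\delta x$ of $\theta_2$ therefore satisfy $|x|\le1+o(1)$. By \eqref{positive}, $\nabla_2\nabla_2\phi\ge c\,\delta^{-2}$ at these points, with $c>0$. All claims follow for small $\eta$ and $\delta$.
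\end{proof}

\noindent{\bf Proof of Theorem \ref{theo two} ii):}
We may assume $\varepsilon<1$. Let $G_t$, $t\in[0,t_0]$, be the smooth solution starting from the surface in Lemma \ref{lemm bump}. Put $r_0=\pi/2-\theta_2(p,0)$. For $0<r<r_0$ let $F_t$ be the past parallel surface of $G_t$ at distance $re^{-2t}$.

By Lemma \ref{lemm compact}, $F_t$ is a spacelike graph with angles $\theta_i+re^{-2t}$, as long as these are less than $\pi/2$. Its normal speed is $\phi-\frac d{dt}(re^{-2t})=\phi+2re^{-2t}$, which is its Lagrangian angle. So $F_t$ solves \eqref{flow} up to tangential diffeomorphisms. On $F_0$ we have $\psi<\pi/2+\varepsilon$ and $|\phi+2r|<\pi/2$, hence $K<1$.

By \eqref{evol}, $\partial_t\theta_2(p,0)>\pi>2r_0$. Thus $\theta_2(p,t_1)+r_0e^{-2t_1}>\pi/2$ for some $t_1\in(0,t_0)$, and the same holds for $r<r_0$ close to $r_0$. For such $r$, the largest angle of $F_t$ tends to $\pi/2$ at some time before $t_1$. This means that the curvature blows up.\hfill$\square$

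\section{The three-dimensional case}\label{sec 5}

\begin{lemma}\label{lemm gap}
Let $n=3$ and let the ambient curvature be $-\kappa$ with $0<\kappa<1$. If a spacelike hypersurface satisfies $\sum\arctan\lambda_i=0$ and $|\lambda_i|\le\sqrt3$, then $|\lambda_i|<\sqrt3$.
\end{lemma}

\begin{proof}
Otherwise, after reversing time if necessary, $\theta_3=\pi/3$ at some point. There $\theta_2=-\pi/3-\theta_1\le0$, so $\lambda_3$ is simple. Since $\theta_3$ is maximal at this point, $L\theta_3\le0$ and $\tau_{33k}=0$ for all $k$. The equation $\nabla_3\phi=0$ then gives $\tau_{311}=-\tau_{322}$.

Put $\psi_j=\theta_3-\theta_j$. We have $\psi_1+\psi_2=3\theta_3=\pi$, and therefore
$$\cot\psi_1+\cot\psi_2=0,\qquad\sin2\psi_1+\sin2\psi_2=0 .$$
Consider \eqref{identity} with $i=3$. The left side is zero. The gradient term is
$$-2(\cot\psi_1+\cot\psi_2)(\tau_{311}^2+\tau_{312}^2)=0.$$
The last sum is strictly increasing in $\kappa$ and vanishes for $\kappa=1$, so it is negative. Hence $L\theta_3>0$, a contradiction.
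\end{proof}

\noindent{\bf Proof of Theorem \ref{theo low}:}
By Lemma \ref{lemm eventual} and the uniqueness of $\Sigma$, it suffices to find a smooth spacelike graph with $\phi=0$ and the stated bounds. For $n=2$ take $S_0$.

For $n=3$ put $\phi_\mu=\mu^{-1}\Phi(\mu h)$ and $\phi_0=H$. This depends smoothly on $(\mu,h)$. Let $I$ be the set of $\mu\in[0,1)$ for which some smooth spacelike graph satisfies $\phi_\mu=0$ and $\mu|\lambda_i|<\sqrt3$. The hypersurface $S_0$ shows that $0\in I$. By \eqref{variation} the linearization of $\phi_\mu$ is
$$f\mapsto\sum_i\frac{\nabla_i\nabla_if-(1+\lambda_i^2)f}{1+\mu^2\lambda_i^2}.$$
This operator is elliptic with negative zeroth order coefficient, hence invertible. So $I$ is open in $[0,1)$, and $\mu_*=\sup I>0$.

By Lemmas \ref{lemm compact} and \ref{lemm higher} we can pass to a limit along a sequence in $I$ tending to $\mu_*$. We get a smooth spacelike graph with $\phi_{\mu_*}=0$ and $\mu_*|\lambda_i|\le\sqrt3$. Multiply the metric of $N$ by $\mu_*^{-2}$. The ambient curvature becomes $-\mu_*^2$ and the principal curvatures become $\mu_*\lambda_i$. If $\mu_*<1$, then Lemma \ref{lemm gap} gives $\mu_*\in I$, which contradicts openness. So $\mu_*=1$.\hfill$\square$

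\section{The high-dimensional case}\label{sec 6}

Write $\R^{n,2}=\R^{n,1}\oplus\R^{0,1}$, and let $(\HH^n,g_0)$ be the hyperboloid in $\R^{n,1}$. In this section the graph of a function $u$ on a domain in $\HH^n$ is the set of points $(X,u(X))/\sqrt{1+u^2}\in\ads$. The curves $X=\mathrm{const}$ are timelike geodesics with proper time $\arctan u$. The normal of a graph is proportional to $(\nabla u-uX,1)$, and its fundamental forms are
\begin{equation}\label{forms}
g=\frac1{1+u^2}\Bigl(g_0-\frac{du^2}{1+u^2}\Bigr),\qquad h=\frac{\nabla^2u-ug_0}{\sqrt{(1+u^2)(1+u^2-|\nabla u|^2)}},
\end{equation}
with derivatives taken in $g_0$. Let $x_1,x_2$ be the first two spacelike coordinates of $\R^{n,1}$. The next lemma is proved in the appendix.

\begin{lemma}\label{lemm fold}
There are $\delta_0,C_0>0$ with the following property. For each $n\ge3$ and $0<\delta<\delta_0$, some $N$ of dimension $n+1$ contains a smooth spacelike Cauchy hypersurface with $|\lambda_i|\le C_0\delta$, and a closed piecewise totally geodesic spacelike hypersurface $P$ such that:
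\begin{enumerate}[i)]
\item Each point of $P$ lies in an open totally geodesic $(n-2)$-disc contained in $P$.
\item The lift of $P$ to $\widetilde N\subset\ads$ contains the graph of
$$u=\delta\,\bigl|x_1-\gamma|x_2|\bigr|,\qquad\gamma=\sqrt{(1-\delta^2)/(1+\delta^2)},$$
over $\{x_1^2+x_2^2\le1\}$. A subgroup $\Gamma_Y\subset\pi_1N$ fixes $x_1$, $x_2$ and the factor $\R^{0,1}$, and acts freely and cocompactly on $\HH^n\cap\{x_1=x_2=0\}$.
\end{enumerate}
\end{lemma}

Along $\{x_1=x_2=0\}$, this graph has a strict transverse minimum relative to some hyperplanes, and a saddle relative to others. The first fact forces a hypersurface with small $\phi$ to lie well above $P$ there. The second fact forbids this if the hypersurface is smooth.

\medskip
\noindent{\bf Proof of Theorem \ref{theo high}:}
Put $m=n-2$ and take $N$ from Lemma \ref{lemm fold} with $\delta=10^4/\sqrt m$. We assume that $n$ is large, so that $\delta<\delta_0$ and $0.9\le\gamma\le1$. Suppose that $S$ is a smooth spacelike Cauchy hypersurface with $|\phi|\le1$. Once we reach a contradiction the theorem follows, because smooth solutions satisfy $|\phi|\le\frac{n\pi}2e^{-nt}$ by \eqref{evol}.

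\smallskip
\emph{Step 1: $S$ is close to $P$.} Let $\ell$ be the maximum of $d(p,q)$ over $p\in P$ and $q\in S$. If $\ell>0$, then the form \eqref{second} is nonnegative for $G=S$ and the totally geodesic disc $G'$ through $p$. This forces $\cos\ell>0$. Taking $\xi=\eta/\cos\ell$, we get $h\le-\tan\ell$ on an $m$-dimensional subspace. Hence $-1\le\phi(q)\le\pi-m\ell$. The same argument applies with time reversed. So timelike curves between $P$ and $S$ have length at most $(\pi+1)/m$.

Put $y=\sqrt m\,(x_1,x_2)$ and $Z=\{X\in\HH^n:|y|\le20\}/\Gamma_Y$. This is a compact manifold with boundary. Following the geodesics $X=\mathrm{const}$ from $P$ to $S$, we write a part of $S$ as the graph of $u=v/m$. Here $v$ is a smooth function on $Z$, and for large $n$
\begin{equation}\label{close}
|v-v_0|\le5,\qquad v_0=10^4\,\bigl|y_1-\gamma|y_2|\bigr| .
\end{equation}

We will compare $v$ with quadratic polynomials $f(y)$ whose coefficients are bounded independently of $n$. Since $\nabla^2x_a=x_ag_0$, the function $u=f(y)/m$ satisfies
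$$\nabla^2u-ug_0=\sum_{a,b}f_{ab}\,dx_a\,dx_b+\frac{y\cdot Df-f}m\,g_0 .$$
Also $u^2+|\nabla u|^2=O(1/m)$ and $\langle dx_a,dx_b\rangle=\delta_{ab}+O(1/m)$ on $Z$. The kernel of $(dx_1,dx_2)$ is an $m$-dimensional eigenspace of the Weingarten map. By \eqref{forms}, the Lagrangian angle of this graph is therefore
\begin{equation}\label{test}
\phi[f]=\Phi(D^2f)+y\cdot Df-f+O(1/m).
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $v$.} Let $f_1=-100y_1+10|y|^2$. We have
$$v_0+100y_1\ge100\bigl(\bigl|y_1-\gamma|y_2|\bigr|+\gamma|y_2|\bigr)\ge50|y|.$$
By \eqref{close}, the minimum $c$ of $v-f_1$ on $\{|y|\le1\}$ lies in $[-5,5]$ and is attained in the interior. At a minimum point
$$1\ge\phi\ge\phi[f_1+c]\ge2\arctan20-c+O(1/m).$$
Since $2\arctan20>3.04$, we get $c\ge2$. Thus
\begin{equation}\label{lower}
v\ge2-100y_1\qquad\text{for }|y|\le1 .
\end{equation}

\smallskip
\emph{Step 3: critical points.} Let $f_2=100y_1-10|y|^2$ and $w=v-f_2$. We claim that at each critical point of $w$ with value $c\in[\frac32,6]$, the Hessian has at least two positive eigenvalues.

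At such a point the graphs of $v/m$ and $(f_2+c)/m$ are tangent. Their second fundamental forms differ by a positive multiple of $\nabla^2w$. Suppose that $\nabla^2w$ has at most one positive eigenvalue. Then, for $i<n$, the $i$-th principal curvature of the first graph is at most the $(i+1)$-st of the second. So
$$-1\le\phi\le\pi+\phi[f_2+c]\le\pi-2\arctan20-\tfrac32+O(1/m).$$
The right side is less than $-1$ for large $n$, which proves the claim.

\smallskip
\emph{Step 4: a path that cannot be raised.} By \eqref{close}, $w>6$ on $\partial Z$. Next, $w\ge\frac74$ on $\{y_2=0\}$. For $|y_1|\le\frac1{800}$ this follows from \eqref{lower}, and otherwise from $w\ge9900|y_1|-5$. Finally consider the compact hypersurface $\mathcal W=\{y_1=\gamma|y_2|,\ |y_2|\le1\}\subset Z$. On it $v_0=0$, so $w\le5-70|y_2|$. In particular $w\le5$ on $\mathcal W$ and $w<0$ on $\partial\mathcal W$.

Take a geodesic in $\{y_2=0\}$ orthogonal to $\{y=0\}$, running from $y_1=-20$ to $y_1=20$. It lies in $\{w>\frac32\}$, has its endpoints in $\{w>6\}$, and crosses $\mathcal W$ exactly once.

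After a $C^2$-small perturbation, $w$ is a Morse function with regular values $\frac32$ and $6$, and the claim of Step 3 still holds. By Morse theory for $-w$, the set $\{w\ge\frac32\}$ is obtained from $\{w\ge6\}$, up to homotopy, by attaching cells of dimension at least two. So our path can be deformed into $\{w\ge6\}$, inside $\{w\ge\frac32\}$ and with fixed endpoints. The deformation avoids $\partial\mathcal W$, so it preserves the intersection number with $\mathcal W$ modulo two. But $\{w\ge6\}$ is disjoint from $\mathcal W$. This is a contradiction.\hfill$\square$

\section{Appendix}

We prove Lemma \ref{lemm fold}. The local model is a Lorentzian version of the vertex of the Miura fold in origami.

\smallskip
\emph{The vertex.} In $\R^{2,1}$ consider the spacelike cone $x_3=\delta\bigl|x_1-\gamma|x_2|\bigr|$. It consists of four planar sectors, with edges along $(\pm1,0,\delta)$ and $(\gamma,\pm1,0)$. The choice of $\gamma$ means that $2\gamma^2=(1-\delta^2)(1+\gamma^2)$. Hence the two sectors adjacent to $(1,0,\delta)$ have angle $\pi/4$, and the other two have angle $3\pi/4$. We count a bending angle as positive if the fold is convex towards the future. The bending angle is then $-b_1$ between the two acute sectors, $b_1$ between the two obtuse sectors, and $b_2$ along both other edges, where $0<b_1,b_2\le C\delta$. The product of this cone with $\R^{n-2,1}$ meets $\ads$ in the graph described in part ii) of the lemma.

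\smallskip
\emph{The hyperbolic manifold.} Realize $\HH^n$ by the form $x_1^2+\dots+x_n^2-\sqrt2\,x_0^2$. Let $\Gamma$ be the group of its isometries with entries in $\mathbb Z[\sqrt2]$ that are congruent to the identity modulo a large integer $k$. It is classical that $\Gamma$ acts freely, discretely and cocompactly.

Put $r_1=e_1$ and $r_2=e_1+e_2$. A wall of type $i$ is a hyperplane $r^\perp$ with $r\in\Gamma r_i$, co-oriented by $r$. For $r\in\Gamma r_i$ and $r'\in\Gamma r_j$, the number $z=\langle r,r'\rangle-\langle r_i,r_j\rangle$ lies in $k\,\mathbb Z[\sqrt2]$. The Galois conjugate form is positive definite, so the conjugate of $z$ has modulus at most $4$. Hence $z=0$ or $|z|\ge k^2/4$. If $z=0$ and $i=j$, definiteness gives $r=r'$. So for large $k$ the co-orientations are well defined. Moreover, two distinct walls are either more than $100$ apart, or they have different types and cross with normals at angle $\pi/4$.

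Colour the regions between the walls of type $2$ alternately by $e=\pm1$. Replace $\Gamma$ by the subgroup of index at most two that preserves the colours. Cut $\HH^n/\Gamma$ along the walls of type $1$, and let $M^+$ be a component whose boundary meets a wall of type $2$. Its double $M$ is a closed hyperbolic manifold. It is divided into chambers by $\partial M^+$ and the two copies of the walls of type $2$. The faces of the chambers meet only along disjoint closed totally geodesic submanifolds of codimension two, which we call corners. The angles around each corner are $\frac\pi4,\frac\pi4,\frac{3\pi}4,\frac{3\pi}4$, in this order.

\smallskip
\emph{The folding.} For a component of $\partial M^+$ put $\sigma_1=1$ if its co-orientation points into $M^+$, and $\sigma_1=-1$ otherwise. For a wall of type $2$, let $\sigma_2$ be the colour into which its co-orientation points. We assign the bending angle $\sigma_2b_2$ to the faces of type $2$, in both halves of $M$. We assign $e\sigma_1b_1$ to the faces of colour $e$ in $\partial M^+$.

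At a corner, let $r$ and $r'$ co-orient the walls of types $1$ and $2$. The sector of $M^+$ with colour $e$ has inward normals $\sigma_1r$ and $e\sigma_2r'$. So it is obtuse exactly when $e\sigma_1=\sigma_2$. The four bending angles are therefore those of the model vertex if $\sigma_2=1$, and those of its time reverse if $\sigma_2=-1$. In both cases the folded sectors close up.

Identify $\widetilde M$ with $\HH^n\subset\ads$. Since $\widetilde M$ is simply connected, we can choose isometries $A_Q$ of $\R^{n,2}$, one for each chamber $Q\subset\widetilde M$, with the following property. For adjacent chambers, $A_Q^{-1}A_{Q'}$ is the boost that fixes the common face and bends by the assigned angle. The map $\widetilde P:\widetilde M\to\ads$ that equals $A_Q$ on $Q$ is equivariant for a representation of $\pi_1M$.

This map has property i), since there are no strata of codimension greater than two. Now fix a corner in $\widetilde M$. After composing with an isometry, which may reverse time, $\widetilde P$ agrees with the model near this corner. The stabilizer $\Gamma_Y$ of the corner acts cocompactly on it. It preserves each of the four sectors, since these are distinguished by their colour and by the half of $M$ in which they lie. This gives ii).

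\smallskip
\emph{The spacetime.} For each chamber $Q$, multiply fixed cut-off functions of the signed distances to the hyperplanes of its faces. Normalizing, we obtain an equivariant partition of unity $\chi_Q$ with $\chi_Q$ supported in the $2$-neighbourhood of $Q$. By the separation of the walls, at most four of these functions are nonzero near any point. Their gradients and Hessians are bounded in operator norm, independently of $n$.

Let $F(X)$ be the radial projection of $\sum_Q\chi_Q(X)A_QX$ to $\ads$. Near a point $X_0$ of a chamber $Q_0$, the terms that occur satisfy $A_{Q_0}^{-1}A_Q=1+O(\delta)$ in an orthonormal frame adapted to $X_0$. Hence $F$ is locally $O(\delta)$-close in $C^2$ to a totally geodesic embedding, with constants independent of $n$. For $\delta<\delta_0$ it is thus an equivariant spacelike immersion with $|\lambda_i|\le C_0\delta$.

Let $N$ be the maximal globally hyperbolic development of the data that $F$ induces on $M$. By Lemma \ref{lemm compact} it contains the normal collar of width $1$ on both sides of $M$. The map $\widetilde P$ is $O(\delta)$-close to $F$ in the Lipschitz norm. It therefore descends to a spacelike graph $P$ in this collar.\hfill$\square$

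\end{document}
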